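\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Mk}{\mathcal{M}_k}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Poi}{Poi}

\begin{document}
\title{A Short Proof of the Minimax Rates\\ for Additive Functionals of Discrete Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the estimation of an additive functional $\theta(P;\phi)=\sum_{i=1}^k\phi(p_i)$ from $n$ i.i.d.\ samples. Fukuchi and Sakuma expressed the minimax quadratic risk through the divergence speed $p^\alpha$ of $\phi$. We give a short, self-contained proof of this characterization. Up to a smooth remainder, $\phi$ is a mixture of exponentials. Truncating a Laguerre series then gives an optimal estimator, and changing one probability at a time gives the matching lower bound. One argument serves all $\alpha\in(0,2)$, and it uses neither best polynomial approximation nor sample splitting. The original statement is false in two regimes, namely $\alpha\le1/2$ with $\ln k\ll\ln n$, and $1<\alpha<3/2$ with $k\gg n\ln n$. The same proof gives the correct rate in both.
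\end{abstract}

\section{Introduction}

Let $\Mk$ be the set of probability vectors $P=(p_1,\dots,p_k)$. A function $\phi:[0,1]\to\mathbb{R}$ defines the \emph{additive functional}
\[
 \theta(P)=\theta(P;\phi)=\sum_{i=1}^k\phi(p_i).
\]
The standard examples are Shannon entropy, $\phi(p)=-p\ln p$, and the power sums, $\phi(p)=p^\alpha$. We observe the histogram $N=(N_1,\dots,N_k)$ of $n$ independent samples from $P$, and we want the order of the minimax risk
\[
 R^*(n,k;\phi)=\inf_{\hat\theta}\sup_{P\in\Mk}\E\big[(\hat\theta(N)-\theta(P))^2\big].
\]
Fukuchi and Sakuma \cite{FS} related this order to the growth of the derivatives of $\phi$ at zero. The aim of this paper is a short proof of their characterization.

\noindent\textbf{Notations.}
We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ with $C$ depending only on $\phi$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Under a hypothesis such as $k\lesssim n\ln n$, constants may also depend on the constant in that hypothesis. The minimum of $a$ and $b$ is $a\wedge b$, and $\sd$ is the standard deviation. Throughout, $n,k\ge2$.

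\subsection{Related Work}

Valiant and Valiant \cite{VV} showed that the sample complexity of entropy estimation is $k/\ln k$. Wu and Yang \cite{WY} and Jiao et al.\ \cite{JVHW} found the minimax rate for entropy, and \cite{JVHW} also treated power sums. Their estimators split the sample and then choose, for each symbol, between a best approximating polynomial and a bias-corrected plugin rule. Their lower bounds use moment-matching priors dual to best approximation, following \cite{LNS,CL}. The proof in \cite{FS} extends this scheme to general $\phi$ by means of Hermite interpolation, higher-order bias correction, and the direct and converse theorems of Ditzian and Totik.

Later work removed some of these steps in related problems. Han and Shiragur \cite{HS} avoid sample splitting by patching local polynomial approximations together. Polyanskiy and Wu \cite{PW} characterize the risk for separable functionals by a convex program, whose value must then be estimated. For logarithms of additive functionals, Adibi and Krysta \cite{AK} reduce a general function to its leading power at zero.

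We borrow several ideas.
\begin{itemize}
\item Entropy was written in terms of the species accumulation curve by Zhang \cite{Zhang} and Chao et al.\ \cite{CWJ}. Our mixture representation is a Poisson analogue. The part of it that we estimate without bias leads to a statistic like Grassberger's \cite{Gr}.
\item We extrapolate that curve with the Good--Toulmin estimator \cite{GT} and the Euler transform of Efron and Thisted \cite{ET}. Orlitsky, Suresh and Wu \cite{OSW} analyzed such estimators through Laguerre polynomials and Bessel functions. Hao et al.\ \cite{HOSW} applied related smoothing to additive functionals.
\item Interpolation weights at square nodes go back to \v{S}palek \cite{Sp}. Lee and Jo \cite{LJ} and Wang \cite{Wang} build moment-matching priors from such weights. The priors in Lemma~\ref{lem:priors} are a variant of Wang's, who also adds finitely many nodes to the squares.
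\item Lemma~\ref{lem:range} is the superlinearity of the Hellinger modulus of continuity; see \cite{PW}.
\end{itemize}
No result of these papers is assumed below.

\subsection{Contributions}

We keep the hypothesis of \cite{FS}.

\begin{definition}[Divergence speed \cite{FS}]\label{def:speed}
Let $\phi$ be $\ell$ times continuously differentiable on $(0,1)$. Its $\ell$th divergence speed is $p^\alpha$ if, for some $W>0$ and $c,c'\ge0$,
\[
 Wp^{\alpha-\ell}-c'\le|\phi^{(\ell)}(p)|\le Wp^{\alpha-\ell}+c\qquad(0<p<1).
\]
When $\alpha>0$, we take $\phi$ to be continuous on $[0,1]$, as in \cite{FS}.
\end{definition}

\begin{table}[t]
\centering
\caption{The rates proved in this paper.}\label{tbl}
\begin{tabular}{llll}
\toprule
$\alpha$ & minimax risk & condition & comparison with \cite{FS}\\
\midrule
$\le0$ & $\infty$ & -- & implies their claim\\[3pt]
$(0,1/2]$ & $\frac{k^2}{(n\ln k)^{2\alpha}}$ & $k\lesssim n\ln n$ & same if $\ln k\asymp\ln n$, corrected otherwise\\[5pt]
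$(1/2,1)$ & $\frac{k^2}{(n\ln n)^{2\alpha}}+\frac{k^{2-2\alpha}}{n}$ & $k\lesssim n\ln n$ & same\\[5pt]
$1$ & $\frac{k^2}{(n\ln n)^{2}}+\frac{\ln^2k}{n}$ & $k\lesssim n\ln n$ & same\\[5pt]
$(1,3/2)$ & $\frac{(k\wedge n\ln n)^2}{(n\ln n)^{2\alpha}}+\frac1n$ & -- & same if $k\lesssim n\ln n$, corrected otherwise\\[5pt]
$[3/2,2]$ & $\frac1n$ & if $\alpha=2$: $\phi$ not affine, $k\ge3$ & same\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tbl} lists the results. For $\alpha>0$ they need only $\ell=2$, while \cite{FS} takes $\ell=4$ for $\alpha\le1$ and $\ell=6$ for $1<\alpha<3/2$. Those values of $\ell$ are covered as well. The proof has three steps.
\begin{enumerate}
\item The same constant $W$ stands on both sides of Definition~\ref{def:speed}. This forces $\phi$ to be a multiple of
\begin{equation}\label{eq:f}
 f(p)=\int_1^\infty(1-e^{-tp})\,t^{-1-\alpha}\,dt
\end{equation}
plus a function with bounded second derivative.
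\item A Laguerre expansion of $e^{-tp}$ writes $f$ as an infinite sum of terms that have unbiased estimators. We keep logarithmically many of them. The bias is the tail of a series dominated by $\sum_j j^{-1-\alpha}$, and all symbols are treated by the same formula.
\item For the lower bound, we switch the symbols from one prior to another, one at a time. Each switch moves the \emph{bias} of any estimator in the same direction. This works directly in the multinomial model, with no approximate probability vectors, no conditioning of priors, and no concentration of $\theta$.
\end{enumerate}

\section{Preliminaries}

\subsection{Poisson Sampling}
Put $\nu=n/2\ge1$. Extend the sample to an infinite i.i.d.\ sequence, and draw $M\sim\Poi(\nu)$ independently of it. The counts $\tilde N_1,\dots,\tilde N_k$ of the first $M$ samples are independent, with $\tilde N_i\sim\Poi(\nu p_i)$. They are observable when $M\le n$, and Chebyshev's inequality gives $\Prob\{M>n\}\le2/n$. We use these counts only for the upper bound.

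\subsection{Laguerre Functions}
For an integer $j\ge0$ and $X\sim\Poi(\lambda)$, let
\[
 q_j(\lambda)=\E\Big[(-1)^X\binom jX\Big]=e^{-\lambda}\sum_{s=0}^j\binom js\frac{(-\lambda)^s}{s!}.
\]
This is $e^{-\lambda}$ times the $j$th Laguerre polynomial. The following facts are classical \cite[Ch.~V]{Sz}, and we include their proof.

\begin{lemma}\label{lem:laguerre}
For $\lambda\ge0$ and $0<z<1$,
\[
 \sum_{j\ge0}z(1-z)^jq_j(\lambda)=e^{-\lambda/z},
 \qquad 0\le1-q_j(\lambda)\le2\wedge(j+1)\lambda .
\]
\end{lemma}
\begin{proof}
Multiplying the two power series and using Vandermonde's identity gives
\begin{equation}\label{eq:series}
 q_j(\lambda)=\sum_{r\ge0}\binom{j+r}{r}\frac{(-\lambda)^r}{r!}.
\end{equation}
The first claim follows from $\sum_jz(1-z)^j\binom{j+r}r=z^{-r}$; the double series converges absolutely.

Let $U$ have the Gamma distribution of shape $j+1$, and let $\omega$ be independent and uniform on $[0,\pi]$. Then $\E U^r=(j+r)!/j!$ and $\E\cos^{2r}\omega=4^{-r}\binom{2r}r$. Expanding the outer cosine and comparing with \eqref{eq:series} shows that $q_j(\lambda)=\E\cos(2\sqrt{\lambda U}\cos\omega)$. The second claim now follows from $0\le1-\cos x\le2\wedge(x^2/2)$.
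\end{proof}

\section{Main Results}

For $\alpha\le0$, estimation is impossible. The short proof is in the Appendix.

\begin{proposition}\label{prop:none}
If the first divergence speed of $\phi$ is $p^\alpha$ with $\alpha\le0$, then $R^*(n,k;\phi)=\infty$.
\end{proposition}

For $\alpha>0$, define
\[
 \Lambda=\begin{cases}\ln(k\wedge n),&\alpha\le1/2,\\ \ln n,&\alpha>1/2,\end{cases}
 \qquad B=\frac{k\wedge n\Lambda}{(n\Lambda)^\alpha},
 \qquad D=\int_1^\infty(t\wedge k)\,t^{-1-\alpha}\,dt.
\]
Then $\ln2\le\Lambda\le\ln n$, and
\[
 D=\int_1^kt^{-\alpha}dt+\frac{k^{1-\alpha}}\alpha
 \asymp\begin{cases}k^{1-\alpha},&\alpha<1,\\ \ln k,&\alpha=1,\\ 1,&\alpha>1.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,2]$, and let the $\ell$th divergence speed of $\phi$ be $p^\alpha$ for some $\ell\ge2$. If $\alpha=2$, assume that $\ell=2$, that $\phi$ is not affine, and that $k\ge3$. Then
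\[
 R^*(n,k;\phi)\gtrsim B^2+\frac{D^2}n .
\]
If $\alpha>1$ or $k\lesssim n\ln n$, then also $R^*(n,k;\phi)\lesssim B^2+D^2/n$.
\end{theorem}

Table~\ref{tbl} follows by substitution. For $\alpha\le1/2$ and $k\lesssim n\ln n$, we have $\Lambda\asymp\ln k$ and $D^2/n\lesssim B^2$. For $\alpha\ge3/2$, we have $B^2\lesssim1/n$. When $\alpha\le1$, the condition $n\gtrsim k^{1/\alpha}/\ln k$ of \cite{FS} implies ours. In the opposite case we recover their inconsistency claim.

\begin{corollary}
In Theorem~\ref{thm:main}, if $\alpha\le1$ and $n\lesssim k^{1/\alpha}/\ln k$, then $R^*(n,k;\phi)\gtrsim1$.
\end{corollary}
\begin{proof}
Here $\Lambda\le\ln n\lesssim\ln k$, so $k/(n\Lambda)^\alpha\gtrsim1$. Also $(n\Lambda)^{1-\alpha}\ge1$. Hence $B\gtrsim1$.
\end{proof}

\begin{remark}[Differences from \cite{FS}]
The statements in \cite[Sec.~III]{FS} cannot be proved verbatim. Theorem~\ref{thm:main} departs from them only where they fail.
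\begin{enumerate}
\item For $\alpha\le1/2$, the rate $k^2/(n\ln n)^{2\alpha}$ is claimed down to $k\asymp\ln^4n$. For $\phi(p)=p^\alpha$ and $k=\lceil\ln^4n\rceil$, our lower bound exceeds it by a factor of order $(\ln n/\ln\ln n)^{2\alpha}$. The correct logarithm is $\ln k$. This also settles the range $k\lesssim\ln^4n$, which \cite{FS} leaves open.
\item For $1<\alpha<3/2$, the term $k^2/(n\ln n)^{2\alpha}$ is claimed up to $k\asymp(n\ln n)^\alpha$, with inconsistency beyond that point. In fact the risk is $O((n\ln n)^{2-2\alpha})$ for every $k$. For $\phi(p)=p^\alpha$, this was already shown in \cite[Thm.~3]{JVHW}.
\item For $\alpha=2$, Definition~\ref{def:speed} says only that $\phi''$ is bounded. It therefore admits constant functionals, for example when $\phi$ is affine, or when $k=2$ and $\phi(p)=(p-\frac12)^3$. Their risk is zero, so they must be excluded.
\end{enumerate}
\end{remark}

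From now on, $\phi$ satisfies the hypotheses of Theorem~\ref{thm:main}.

\section{Estimator}\label{sec:est}

For $\alpha<2$, the continuous function $\phi^{(\ell)}$ does not vanish near zero, so it has a constant sign $\varsigma$ there. With $f$ as in \eqref{eq:f}, write
\begin{equation}\label{eq:decomp}
 \phi=Af+\psi,\qquad A=\frac{(-1)^{\ell-1}\varsigma W}{\Gamma(\ell-\alpha)}\ne0 .
\end{equation}
For $\alpha=2$, put $A=0$ and $\psi=\phi$. We will see in Lemma~\ref{lem:decomp} that $\psi$ is smooth enough for the plugin rule. It remains to estimate $\theta(P;f)$ for $\alpha<2$.

Split the integral \eqref{eq:f} at $t=\nu$. In the upper part, substitute $t=\nu/z$ and apply Lemma~\ref{lem:laguerre}. All terms are nonnegative, so we may exchange sum and integral:
\begin{equation}\label{eq:expansion}
 f(p)=\int_1^\nu(1-e^{-tp})\,t^{-1-\alpha}dt+\nu^{-\alpha}\sum_{j\ge0}c_j\big(1-q_j(\nu p)\big),
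 \qquad c_j=\int_0^1z^\alpha(1-z)^j\,dz .
\end{equation}
The coefficients satisfy $\sum_jc_j=1/\alpha$, and $c_j\le\Gamma(1+\alpha)j^{-1-\alpha}$ for $j\ge1$.

If $X\sim\Poi(\nu p)$, then $\E(1-t/\nu)^X=e^{-tp}$. So each term of \eqref{eq:expansion} has an unbiased estimator. We keep the first $m$ terms of the series, where $m=\lceil\Lambda/2\rceil$ for $\alpha\le1/2$ and $m=\lceil(\alpha-\frac12)\Lambda/2\rceil$ for $\alpha>1/2$. For integers $x\ge0$, define
\[
 g_1(x)=\int_1^\nu\Big(1-\Big(1-\frac t\nu\Big)^x\Big)t^{-1-\alpha}dt,\qquad
 g_2(x)=\nu^{-\alpha}\sum_{j<m}c_j\Big(1-(-1)^x\binom jx\Big).
\]
Let $S_1=\sum_ig_1(\tilde N_i)$ and $S_2=\sum_ig_2(\tilde N_i)$. The estimator is
\begin{equation}\label{eq:estimator}
 \hat\theta=A\,(S_1+S_2)\,\mathbf 1\{M\le n\}+\sum_{i=1}^k\psi(N_i/n),
\end{equation}
with the first term absent when $\alpha=2$. Its conditional expectation given $N$ does not depend on $P$ and has no larger risk. Thus a bound for \eqref{eq:estimator} is a bound for $R^*$.

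\section{Consequences of the Divergence Speed Assumption}

\begin{lemma}\label{lem:decomp}
The function $\psi$ has a Lipschitz derivative on $[0,1]$, and $\phi$ is H\"older continuous with exponent $\beta=\alpha\wedge\frac12$.
\end{lemma}
\begin{proof}
The case $\alpha=2$ is immediate, so let $\alpha<2$. On $(0,1)$,
\[
 (-1)^{\ell-1}f^{(\ell)}(p)=\int_1^\infty e^{-tp}t^{\ell-1-\alpha}dt=\Gamma(\ell-\alpha)p^{\alpha-\ell}+O(1),
\]
because the missing integral over $(0,1)$ is at most $1/(\ell-\alpha)$. Definition~\ref{def:speed} gives $\phi^{(\ell)}(p)=\varsigma Wp^{\alpha-\ell}+O(1)$ near zero. The same holds away from zero, where both sides are bounded. By the choice of $A$, the derivative $\psi^{(\ell)}$ is bounded, and integration shows that $\psi''$ is bounded. Since $\psi$ is continuous on $[0,1]$, the first claim follows.

The function $f$ is increasing and concave with $f(0)=0$. Therefore $|f(p)-f(p')|\le f(|p-p'|)$. Moreover, $f(p)\le\int_0^\infty(1\wedge tp)t^{-1-\beta}dt\lesssim p^\beta$, which gives the second claim.
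\end{proof}

\begin{lemma}\label{lem:osc}
For every $P\in\Mk$ we have $0\le\theta(P;f)\le D$. Moreover, $\max_{\Mk}\theta(\cdot\,;\phi)-\min_{\Mk}\theta(\cdot\,;\phi)\gtrsim D$.
\end{lemma}
\begin{proof}
The first claim follows from $0\le\sum_i(1-e^{-tp_i})\le t\wedge k$.

For the uniform distribution, this sum is at least $(t\wedge k)/2$. Since $\psi$ is Lipschitz, the values of $\theta(\cdot\,;\phi)$ at the uniform distribution and at a point mass differ by at least $|A|D/2-O(1)$. This proves the second claim when $\alpha<2$ and $D$ exceeds a large constant.

Otherwise $D\lesssim1$. Padding with zeros shifts $\theta$ by a constant, so it suffices to show that $\theta$ is nonconstant on $\mathcal M_2$ when $\alpha<2$, and on $\mathcal M_3$ when $\alpha=2$. In the first case, $\phi(u)+\phi(1-u)$ has an unbounded second derivative. In the second case, constancy would give $\phi'(u)=\phi'(v)$ whenever $u,v>0$ and $u+v<1$, so $\phi$ would be affine.
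\end{proof}

\section{Upper Bound Analysis}

\begin{theorem}\label{thm:upper}
If $\alpha>1$ or $k\lesssim n\ln n$, the estimator \eqref{eq:estimator} has risk $O(B^2+D^2/n)$ for every $P\in\Mk$.
\end{theorem}
\begin{proof}
\textbf{The smooth part.} Let $\hat P=N/n$. By Lemma~\ref{lem:decomp},
\[
 \theta(\hat P;\psi)-\theta(P;\psi)=\sum_i\psi'(p_i)(\hat p_i-p_i)+O(\|\hat P-P\|_2^2).
\]
The sum is a centered average of $n$ bounded i.i.d.\ variables. Also $\E\|\hat P-P\|_2^4\le2\,\E\|\hat P-P\|_2^2\le2/n$. So this part has risk $O(1/n)$, which settles $\alpha=2$.

Now let $\alpha<2$. By Lemma~\ref{lem:osc},
\[
 \E\big((S_1+S_2)\mathbf 1\{M\le n\}-\theta(P;f)\big)^2\le\E\big(S_1+S_2-\theta(P;f)\big)^2+\frac{2D^2}n .
\]
It remains to bound the bias of $S_1+S_2$ and the two variances. When $\alpha\le1$, the hypothesis gives $k\lesssim n\Lambda$, and hence $B\asymp k/(n\Lambda)^\alpha$.

\textbf{Bias.} By \eqref{eq:expansion} and Lemma~\ref{lem:laguerre},
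\[
 0\le\theta(P;f)-\E[S_1+S_2]=\nu^{-\alpha}\sum_{j\ge m}c_j\sum_i\big(1-q_j(\nu p_i)\big)
 \lesssim\nu^{-\alpha}\sum_{j\ge m}j^{-1-\alpha}(k\wedge j\nu).
\]
The right side is $O(k(\nu m)^{-\alpha})$. For $\alpha>1$ it is also $O((\nu m)^{1-\alpha})$. Since $m\asymp\Lambda$, the bias is $O(B)$.

\textbf{Variance of $S_1$.} For $X\sim\Poi(\nu p)$ and $t\le\nu$,
\[
 \Var\big[(1-t/\nu)^X\big]=e^{-2tp+t^2p/\nu}\big(1-e^{-t^2p/\nu}\big)\le\frac{t^2p}\nu\,e^{-tp}.
\]
For $\alpha>1/2$, Minkowski's inequality, independence, and $\sum_ip_ie^{-tp_i}\le1\wedge(k/t)$ give
\[
 \sd(S_1)\le\nu^{-1/2}\int_1^\infty\Big(1\wedge\frac kt\Big)^{1/2}t^{-\alpha}dt\lesssim\frac D{\sqrt n}.
\]
For $\alpha\le1/2$, apply Minkowski's inequality to a single symbol. Since $t^{-\alpha}\le\nu^{1/2-\alpha}t^{-1/2}$ for $t\le\nu$,
\[
 \sd(g_1(X))\le\nu^{-\alpha}\int_0^\infty\sqrt{p/t}\;e^{-tp/2}\,dt\le\sqrt{2\pi}\,\nu^{-\alpha}.
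\]
Thus $\Var S_1\lesssim kn^{-2\alpha}\lesssim B^2$, because $\Lambda\le\ln k$.

\textbf{Variance of $S_2$.} We have $g_2(0)=0$ and $|g_2|\le2^m\nu^{-\alpha}/\alpha$. Also $\sum_i\Prob\{\tilde N_i\ge1\}\le k\wedge\nu$. Therefore
\[
 \Var S_2\lesssim4^m(k\wedge n)\,n^{-2\alpha}.
\]
For $\alpha\le1/2$, we have $4^m\le4k^{0.7}$, so $\Var S_2\lesssim k^{1.7}n^{-2\alpha}\lesssim B^2$. For $\alpha>1/2$, we have $4^m\le4n^{0.7(\alpha-1/2)}\lesssim n^{\alpha-1/2}\Lambda^{-\alpha}$, so $\Var S_2\lesssim B/\sqrt n\le B^2+1/n$. Since $D\gtrsim1$, the proof is complete.
\end{proof}

\section{Lower Bound Analysis}

We prove the two terms separately, for all $n$ and $k$.

\begin{theorem}\label{thm:lowerD}
$R^*(n,k;\phi)\gtrsim D^2/n$.
\end{theorem}
\begin{theorem}\label{thm:lowerB}
If $\alpha<2$, then $R^*(n,k;\phi)\gtrsim B^2$.
\end{theorem}

For $\alpha=2$ we have $B^2\lesssim1/n$. Hence Theorems~\ref{thm:upper}--\ref{thm:lowerB} together prove Theorem~\ref{thm:main}. In this section, $T$ is an arbitrary estimator and $\rho^2$ is its worst-case risk.

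\subsection{Lower Bound Analysis for Theorem~\ref{thm:lowerD}}

The theorem follows from Lemma~\ref{lem:osc} and the next lemma, which holds for every functional $\theta$.

\begin{lemma}\label{lem:range}
For all $P,P'\in\Mk$, we have $|\theta(P)-\theta(P')|\le12\sqrt n\,\rho$.
\end{lemma}
\begin{proof}
Multiply $|\theta(P)-\theta(P')|\le|T-\theta(P)|+|T-\theta(P')|$ by $\sqrt{P^{\otimes n}P'^{\otimes n}}$ and sum over all samples. The Cauchy--Schwarz inequality gives, for any pair $P,P'$,
\begin{equation}\label{eq:lecam}
 |\theta(P)-\theta(P')|\,\Big(\sum_i\sqrt{p_ip_i'}\Big)^n\le2\rho .
\end{equation}
Consider the path $P_s=P\cos^2s+P'\sin^2s$ for $0\le s\le\pi/2$. By Cauchy--Schwarz again, $\sum_i\sqrt{P_s(i)P_{s'}(i)}\ge\cos(s-s')$. Cut the path into $J=\lceil2\sqrt n\rceil\le3\sqrt n$ equal steps. Since $\cos^n(\pi/2J)\ge1-n\pi^2/(8J^2)\ge1/2$, inequality \eqref{eq:lecam} shows that $\theta$ changes by at most $4\rho$ in each step.
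\end{proof}

\subsection{Lower Bound Analysis for Theorem~\ref{thm:lowerB}}

Given probability measures $\pi_0,\pi_1$, write $\langle u(x)\rangle=\int u\,d\pi_0-\int u\,d\pi_1$.

\begin{lemma}\label{lem:priors}
There are universal constants $C,s_0\ge1$ with the following property. For every integer $L\ge3$, there are finitely supported probability measures $\pi_0,\pi_1$ on $[0,L^2]$ such that
\begin{enumerate}
\item[(a)] $\langle x^r\rangle=0$ for $r=0,\dots,L$;
\item[(b)] $\int x^2d\pi_0\le C$ and $\int x^2d\pi_1\le C$;
\item[(c)] $\langle e^{-sx}\rangle\ge0$ for all $s\ge0$, and $\langle e^{-sx}\rangle\ge1/(2C)$ for $s\ge s_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the $d=L+3$ nodes $\mathcal X=\{1^2,2^2,\dots,L^2\}\cup\{2,3,5\}$, and put
\[
 \sigma=\delta_0-\sum_{x\in\mathcal X}w_x\delta_x,\qquad w_x=\prod_{y\in\mathcal X\setminus\{x\}}\frac y{y-x}.
\]
Then $\int u\,d\sigma$ is the error at $0$ of Lagrange interpolation of $u$ on $\mathcal X$. For smooth $u$, the remainder formula gives some $\xi\in[0,L^2]$ with
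\[
 \int u\,d\sigma=\frac{(-1)^du^{(d)}(\xi)}{d!}\prod_{x\in\mathcal X}x .
\]
So $\sigma$ annihilates polynomials of degree at most $L$, and $\int e^{-sx}d\sigma\ge0$ for $s\ge0$.

At the square nodes,
\[
 |w_{j^2}|=\frac{2\,(L!)^2}{(L-j)!\,(L+j)!}\cdot\frac{30}{|(j^2-2)(j^2-3)(j^2-5)|}\lesssim j^{-6},
\]
since the first factor is at most $2$. The weights $w_2,w_3,w_5$ are bounded, because $\prod_{j\ge1}|1-x/j^2|^{-1}$ converges for $x=2,3,5$. Hence $\int(1+x^2)\,d|\sigma|\le C$ for a universal $C$. All nodes are at least $1$, so $\int e^{-sx}d\sigma\ge1-Ce^{-s}\ge1/2$ for $s\ge s_0=\ln(2C)+1$.

Finally, the positive and negative parts of $\sigma$ have the same mass $Z\in[1,C]$. Take $\pi_0=\sigma^+/Z$ and $\pi_1=\sigma^-/Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowerB}]
Replacing $\phi$ by $-\phi$ if necessary, assume $A>0$. Let $b\ge16$ be a large constant, to be fixed in terms of $\phi$. Until the last line, implied constants do not depend on $b$. Put
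\[
 L=\lceil b\Lambda\rceil,\qquad h=\frac1{bnL},\qquad K=(k-1)\wedge\lceil n\Lambda\rceil ,
\]
and take $\pi_0,\pi_1$ from Lemma~\ref{lem:priors}. From $\ln2\le\Lambda\le\ln n$ we get
\begin{equation}\label{eq:params}
 hL^2\le\frac{\ln n+1/b}n<\frac25,\qquad h\le Kh\le\frac2{b^2},\qquad K\le k\wedge n^2\le e^{2\Lambda}.
\end{equation}

Call $y\in[0,L^2]^K$ \emph{admissible} if $h\sum_iy_i\le1$. For such $y$, let
\[
 P_y=\Big(hy_1,\dots,hy_K,\,1-h\sum_iy_i,\,0,\dots,0\Big)\in\Mk .
\]
Shift $T$ and $\theta$ by a constant so that $\theta$ vanishes at $y=0$. By Lemma~\ref{lem:decomp}, $|\theta(P_y)|\le H$ for all admissible $y$, with $H\lesssim K(hL^2)^\beta$. Clipping $T$ to $[-H,H]$ does not increase its risk at any $P_y$, so assume $|T|\le H$. Let
\[
 F(y)=\E_{P_y}T-\theta(P_y)
\]
for admissible $y$, and let $F(y)=0$ otherwise. Then $|F|\le\rho$.

\textbf{Switching one symbol.} Fix $i$, and fix the coordinates $y_j$, $j\ne i$, so that $a=1-h\sum_{j\ne i}y_j\ge1/2$. By \eqref{eq:params}, every value $y_i=x\in[0,L^2]$ is admissible. With $p=hx$, we have
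\[
 F(y)=-Af(p)-v(p)+u(p)+\text{const},\qquad v(p)=\psi(p)+\phi(a-p),\qquad u(p)=\E_{P_y}T .
\]
We apply $\langle\cdot\rangle$ in the variable $x$ to each of the three terms.

First, by \eqref{eq:f} and (c),
\[
 -\langle f(hx)\rangle=\int_1^\infty\langle e^{-thx}\rangle\,t^{-1-\alpha}dt\ge\frac1{2C}\int_{s_0/h}^\infty t^{-1-\alpha}dt\gtrsim h^\alpha .
\]

Second, $a-p\ge1/10$, so $v'$ is Lipschitz on $[0,2/5]$, uniformly in $a$. By (a) and (b), $|\langle v(hx)\rangle|\lesssim h^2$.

Third, $P_y=P'+p(\delta_i-\delta_{K+1})$, where $P'$ is the probability vector obtained at $x=0$. Expanding the $n$-fold product of this measure shows that $u(p)=\sum_{r=0}^nu_rp^r$ with $|u_r|\le H\binom nr2^r$. Since $2nhL^2\le L/8$, property (a) gives
\[
 |\langle u(hx)\rangle|\le2H\sum_{r>L}\frac{(L/8)^r}{r!}\le2He^{-2L}\exp(e^2L/8)\le2He^{-L}.
\]
For $\alpha\le1/2$ we have $h^{\beta-\alpha}=1$. For $\alpha>1/2$ we have $h^{\beta-\alpha}\le(bnL)^2\le4e^{2\Lambda}L^4$. In both cases, \eqref{eq:params} and $L\ge16\Lambda$ yield
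\[
 He^{-L}h^{-\alpha}\lesssim e^{4\Lambda}L^5e^{-L}\le L^5e^{-L/2}.
\]

Now $h\le2/b^2$, $L\ge b\ln2$ and $\alpha<2$. So the second and third terms are $o(h^\alpha)$ as $b\to\infty$, uniformly in $n$ and $k$. Thus there is $\gamma>0$, depending only on $\phi$, such that for all large $b$,
\begin{equation}\label{eq:step}
 \langle F\rangle\ge\gamma h^\alpha\qquad\text{whenever}\quad h\sum_{j\ne i}y_j\le\frac12 .
\end{equation}
For all other values of the $y_j$, we have $\langle F\rangle\ge-2\rho$.

\textbf{Switching all symbols.} Let $\mu_i=\pi_0^{\otimes i}\otimes\pi_1^{\otimes(K-i)}$. The difference $\int F\,d\mu_i-\int F\,d\mu_{i-1}$ is the expectation of $\langle F\rangle$, taken in coordinate $i$, over the independent coordinates $y_j$, $j\ne i$. By (b) and \eqref{eq:params}, for large $b$ the variable $h\sum_{j\ne i}y_j$ has mean at most $\sqrt C\,Kh\le1/4$ and variance at most $CKh^2$. By Chebyshev's inequality, it exceeds $1/2$ with probability at most
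\[
 16CKh^2=\frac{16C(Kh)^2}K\le\frac1{2K},
\]
again for large $b$. Fix such a $b$. By \eqref{eq:step},
\[
 \int F\,d\mu_i-\int F\,d\mu_{i-1}\ge\frac{\gamma h^\alpha}2-\frac\rho K .
\]
Summing over $i=1,\dots,K$ and using $|F|\le\rho$, we obtain $2\rho\ge\gamma Kh^\alpha/2-\rho$. Since $K\ge(k\wedge n\Lambda)/2$ and $h\asymp1/(n\Lambda)$, it follows that $\rho\ge\gamma Kh^\alpha/6\gtrsim B$.
\end{proof}

\section{Conclusion}

Under the divergence speed assumption, both bounds on the minimax risk follow from the mixture representation \eqref{eq:f}. The proof recovers the characterization of \cite{FS} wherever it is true and supplies the correct rates where it is not. It relies on the two sides of Definition~\ref{def:speed} having the same leading constant. We make no claim about the larger class of functions whose derivatives are only comparable to those of $p^\alpha$.

\appendix[Proof for $\alpha\le0$]
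\begin{proof}[Proof of Proposition~\ref{prop:none}]
We have $|\phi'(p)|\ge W/p-c'$. So $\phi'$ has a constant sign near zero and is not integrable there, which gives $|\phi(p)|\to\infty$ as $p\downarrow0$. On the other hand, $\phi'$ and hence $\phi$ are bounded on $[1/2,1)$. Thus $\theta(p,1-p,0,\dots,0)$ is unbounded as $p\downarrow0$. An estimator takes only finitely many values, so its worst-case risk is infinite.
\end{proof}

\end{document}
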